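# A dimension count proves the Rigid Synchrony Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stewart proved that a locally rigid synchrony pattern of a strongly hyperbolic periodic orbit of a network ODE is balanced. We give a proof of about one page that needs only ordinary hyperbolicity. An unbalanced pattern makes the linearised equation overdetermined, and the contradiction comes from the inequality $(m+1)^2>m(m+2)$.

## 1. Known results and what is new

The Rigid Synchrony Conjecture says that synchrony which survives all small admissible perturbations is balanced: synchronous nodes have synchronous inputs. The main previous results are these.

- Golubitsky, Stewart and Török [3] proved it for hyperbolic equilibria.
- Golubitsky, Romano and Wang [1, 2] treated periodic orbits by proving in turn the rigid input, full oscillation, rigid synchrony and rigid phase properties. Their proofs cover a broad class of networks but have a gap in general; see [6, §1.4].
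- Joly [4] proved generic full oscillation for fully inhomogeneous networks by infinite-dimensional transversality.
- Stewart [6, Theorem 9.2] proved the local form of the conjecture for all networks, assuming that the orbit is *strongly hyperbolic*. This means hyperbolic, with a further hyperbolicity condition on auxiliary "quasi-quotient" systems.
- Joly and Percie du Sert [5] proved the strongest result I know: for a generic admissible vector field, the synchrony patterns of all solutions are balanced. This settles the conjecture without strong hyperbolicity. Their method, as I recall it, is transversality in function spaces as in [4]; I did not have their full text at hand.

**What is new** is the proof, and the first-order criterion behind it (Theorem 2). The removal of strong hyperbolicity is due to [5].

The proof works at the given vector field. It uses no genericity theorem (Sard, Sard–Smale, Baire or Kupka–Smale), no quasi-quotients and no strongly admissible coordinate changes. It also needs no preliminary theorem on input types, full oscillation or equilibria. Its tools are the implicit function theorem, smooth dependence for ODEs, a bump function and linear algebra.

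The simplification comes from one observation. A node whose state or inputs move can be forced by any power of time. A node that is at rest together with its inputs can be forced only by constants, but its linearised equation then has constant coefficients. Lemma 3 handles both kinds of node at once.

Several ingredients are borrowed. Linearising in the perturbation is used in [1]. Keeping one equation for each colour, plus one conflicting equation, is from [6]. Symmetrised bump functions are from [6, 7]. Differentiating an overdetermined system to find a compatibility condition is classical.

Section 3 is the complete proof. Section 4 is optional and derives the companion conjectures.

## 2. Definitions and statements

The setting is that of [6]. Smooth means $C^\infty$, and intervals are open and non-empty.

**Networks.** A network is a finite directed graph whose nodes and arrows carry types. Loops and multiple arrows are allowed. Write $\tau e$ for the tail of an arrow $e$, and $I(c)$ for the set of arrows with head $c$. If nodes $c,d$ have the same type, $B(c,d)$ is the set of type-preserving bijections $I(c)\to I(d)$, called *input isomorphisms*. Otherwise $B(c,d)$ is empty.

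Each node has a state space $P_c=\mathbb R^{k_c}$ with $k_c\ge1$. For $\beta\in B(c,d)$ we require the identifications $P_c=P_d$ and $P_{\tau e}=P_{\tau\beta e}$. States in spaces that have not been identified count as unequal. Put
$$P=\prod_c P_c,\qquad Q_c=P_c\times\prod_{e\in I(c)}P_{\tau e}.$$
Define linear maps $U_c:P\to Q_c$ and, for $\beta\in B(c,d)$, $\beta^*:Q_d\to Q_c$ by
$$U_cz=\big(z_c,(z_{\tau e})_{e\in I(c)}\big),\qquad 
\beta^*\big(\xi,(\eta_e)_{e\in I(d)}\big)=\big(\xi,(\eta_{\beta e})_{e\in I(c)}\big).$$
A map $f:P\to P$ is *admissible* if $f_c=\hat f_c\circ U_c$ for smooth maps $\hat f_c:Q_c\to P_c$ that satisfy $\hat f_d=\hat f_c\circ\beta^*$ for all $\beta\in B(c,d)$.

**Colourings.** A *colouring* is an equivalence relation $\bowtie$ on the nodes, relating only nodes with the same state space. Its synchrony space is
$$\Delta=\{z\in P: z_c=z_d\text{ whenever }c\bowtie d\}.$$
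Call $\beta\in B(c,d)$ *colour-preserving* if $c\bowtie d$ and $\tau e\bowtie\tau\beta e$ for all $e\in I(c)$. The colouring is *balanced* if any two nodes of the same colour are joined by a colour-preserving input isomorphism.

A point $z$ *has pattern* $\bowtie$ if $z_c=z_d\iff c\bowtie d$. For such $z$ and $\beta\in B(c,d)$, the definitions give
$$\beta\text{ is colour-preserving}\iff\beta^*U_dz=U_cz.\tag{1}$$

**Rigidity.** Let $x$ be a hyperbolic periodic solution of an admissible equation $\dot x=f(x)$. Fix a Poincaré section through $x(t_0)$. For admissible $p$ of small $C^1$ norm, let $x^p$ be the nearby periodic solution for $f+p$ that crosses the section at time $t_0$.

Following [6, Definition 7.8], $\bowtie$ is a *locally rigid synchrony pattern* if there is an interval $J\ni t_0$ such that $x^p(t)$ has pattern $\bowtie$ for all $t\in J$ and all sufficiently small $p$.

> **Theorem 1.** Every locally rigid synchrony pattern of a hyperbolic periodic orbit is balanced.

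Strongly hyperbolic orbits are hyperbolic by definition, so this contains the main theorem of [6]. We deduce it from the following criterion.

> **Theorem 2.** Let $f$ be admissible, and let $x:J\to P$ be a smooth curve that has pattern $\bowtie$ at every time. Suppose that for every $C^1$-bounded admissible $p$ the equation
> $$\dot y-Df(x(t))\,y=p(x(t))\tag{2}$$
> has a solution $y:J\to\Delta$. Then $\bowtie$ is balanced.

## 3. The proof

**Lemma 3.** Let $L_iy=a_i(t)\cdot\dot y+b_i(t)\cdot y$, for $1\le i\le n$, be scalar differential operators with smooth coefficients, acting on $\mathbb R^m$-valued functions near $t=0$. Consider the systems
$$L_jy=\delta_{ij}\,t^k\qquad(1\le j\le n).\tag{$S_{ik}$}$$
Suppose that, for each $i$, the system $(S_{ik})$ has a smooth solution near $0$

- for $k=0$, and
- for all $k\ge1$, unless $L_i$ has constant coefficients.

Then $n\le m$.

*Proof.* Suppose $n>m$. On smooth germs at $0$, consider the linear functionals
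$$\ell_{ik}(y)=(L_iy)^{(k)}(0),\qquad 1\le i\le n,\quad 0\le k\le m.$$
There are at least $(m+1)^2$ of them. They depend only on the $m(m+2)$ coordinates of $y(0),\dot y(0),\dots,y^{(m+1)}(0)$. Hence they satisfy a non-trivial relation $\sum\alpha_{ik}\ell_{ik}=0$. Choose one in which the largest $k$ that occurs is as small as possible.

Evaluating the relation on a solution of $(S_{ik})$ gives $k!\,\alpha_{ik}=0$. So in every term that occurs, $k\ge1$ and $L_i$ has constant coefficients. For such a term, $\ell_{ik}(y)=\ell_{i,k-1}(\dot y)$. Every smooth germ is a derivative, so $\sum\alpha_{ik}\ell_{i,k-1}=0$. This contradicts minimality. ∎

**Proof of Theorem 2.** Suppose $\bowtie$ is not balanced.

*Step 1: more equations than unknowns.* Choose two nodes of the same colour that are not joined by a colour-preserving input isomorphism. Add one node of each other colour, and call the resulting set $R$. No two distinct nodes of $R$ are joined by a colour-preserving input isomorphism, and
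$$n:=\sum_{c\in R}\dim P_c\;>\;\dim\Delta=:m.$$

Put $u_c(t)=U_cx(t)$. Shrinking $J$ once for each $c\in R$, we may assume that each of these curves is either constant or has a coordinate with nowhere vanishing derivative. Translate time so that $0\in J$. The rows of (2) indexed by $R$ are
$$\dot y_c-D\hat f_c(u_c(t))\,U_cy=\hat p_c(u_c(t)),\qquad c\in R.\tag{3}$$
These are $n$ scalar equations for a function $y$ with values in $\Delta\cong\mathbb R^m$. If $u_c$ is constant, the left side of row $c$ has constant coefficients.

*Step 2: each row can be forced separately.* Fix $d\in R$ and a smooth map $g:Q_d\to P_d$. We construct a $C^1$-bounded admissible $p$ such that, for $t$ near $0$,
$$\hat p_d(u_d(t))=g(u_d(t)),\qquad \hat p_c(u_c(t))=0\quad(c\in R,\ c\ne d).\tag{4}$$

There are finitely many points $\beta^*u_c(0)\in Q_d$ with $c\in R$ and $\beta\in B(d,c)$. Choose a compactly supported smooth $h:Q_d\to P_d$ that equals $g$ near $u_d(0)$ and vanishes near those of these points that differ from $u_d(0)$. Let $\nu\ge1$ be the number of colour-preserving elements of $B(d,d)$. For every node $c$ of the network, put
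$$\hat p_c=\frac1\nu\sum_{\beta\in B(d,c)}h\circ\beta^*,$$
where an empty sum is zero. The resulting $p$ is $C^1$-bounded. It is admissible because, for $\gamma\in B(c,c')$, we have $\beta^*\gamma^*=(\gamma\beta)^*$ and $\gamma B(d,c)=B(d,c')$.

Let $c\in R$ and let $t$ be near $0$. By (1) and the choice of $h$, only colour-preserving $\beta$ contribute to $\hat p_c(u_c(t))$. If $c\ne d$ there are none. If $c=d$ there are $\nu$, and each satisfies $\beta^*u_d(t)=u_d(t)$ by (1). This proves (4).

*Step 3: apply the lemma.* Let $v$ be a standard basis vector of $P_d$. Taking $g\equiv v$ makes the right side of (3) equal to $v$ in row $d$ and zero in the other rows.

If $u_d$ is not constant, inverting its monotone coordinate gives a smooth $s:Q_d\to\mathbb R$ with $s(u_d(t))=t$ near $0$. Taking $g=s^kv$ then produces $t^kv$ in row $d$ and zero in the other rows, for any $k\ge1$.

By hypothesis, (3) has a solution for each of these right sides. That solution is smooth because it solves (2). Lemma 3 gives $n\le m$, a contradiction. ∎

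**Proof of Theorem 1.** Fix a $C^1$-bounded admissible $p$. By hyperbolicity, the implicit function theorem applies to the fixed point of the Poincaré map, so $x^{\varepsilon p}(t)$ is smooth in $(\varepsilon,t)$. By rigidity it lies in the linear space $\Delta$ for $t\in J$ and small $\varepsilon$. Hence
$$y(t)=\partial_\varepsilon x^{\varepsilon p}(t)\big|_{\varepsilon=0}$$
lies in $\Delta$ for $t\in J$. Differentiating $\dot x^{\varepsilon p}=(f+\varepsilon p)(x^{\varepsilon p})$ at $\varepsilon=0$ shows that $y$ solves (2). Apply Theorem 2. ∎

The same deduction, with $x$ and $y$ constant, proves the theorem of [3] on hyperbolic equilibria.

## 4. Complements

Nothing in this section is needed for Theorem 1.

### Finitely many perturbations suffice

Let $N=\sum_{c,d}|B(c,d)|$. Let $E$ be the finite-dimensional space of admissible maps given by polynomials $\hat p_c$ of degree less than $N(\dim P+1)$.

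**Proposition 4.** Theorem 2 remains true if its hypothesis is assumed for the maps $p\in E$ instead.

*Proof.* The proof of Lemma 3 uses the equations $(S_{ik})$ only through their derivatives of order at most $m$ at $0$. So in Step 2 only the derivatives of $h$ of order at most $m$ at the points $\beta^*u_c(0)$ matter.

At most $N-1$ of these points differ from $u_d(0)$. For each one, choose an affine function that vanishes there but not at $u_d(0)$. Let $w$ be the product of the $(m+1)$st powers of these functions. Replace $h$ by $w$ times the degree-$m$ Taylor polynomial of $g/w$ at $u_d(0)$. This preserves the relevant derivatives, and the new $h$ has degree at most $(N-1)(m+1)+m$. So the new $p$ lies in $E$. ∎

We can make elements of $E$ bounded in $C^1$ without changing them near a given periodic orbit. Multiply each $\hat p_c(u)$ by $\chi(|u|^2)$, where $\chi$ is a fixed bump function equal to $1$ on a large interval about $0$. This preserves admissibility, since each $\beta^*$ is an isometry. We use this cut-off to define $x^p$ for small $p\in E$.

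By linearity, it suffices to test (2) on a basis of $E$. Hence Theorem 1 also holds under the weaker one-parameter notion of rigidity in [6, Definition 7.2], even if both the range of $\varepsilon$ and the interval about $t_0$ depend on $p$.

### Almost every vector field

The finite-dimensional Sard theorem says that the critical values of a smooth map between manifolds have measure zero. With it we obtain an almost-everywhere form of the theorem of Joly and Percie du Sert.

**Theorem 5.** Let $f$ be admissible. For Lebesgue-almost every $p\in E$, and every solution $x$ of $\dot x=(f+p)(x)$ on any interval $J$, the colouring "$x_c=x_d$ throughout $J$" is balanced. These equalities persist on the whole interval of existence of $x$.

*Proof.* Let $\phi(t,p,z)$ be the local flow of $f+p$. Consider the coordinates of the maps
$$(p,z)\mapsto\phi_c(t,p,z)-\phi_d(t,p,z),\qquad t\in\mathbb Q,\quad P_c=P_d.\tag{5}$$
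They form a countable family of smooth functions on open subsets of $E\times P$. For each finite list of them, the set $M$ where they all vanish and have independent differentials is a manifold. By Sard's theorem, almost every $p$ is a regular value of all the projections $M\to E$. Fix such a $p$ and a solution $x$ on $J$.

Choose a time in $J$, say $0$, at which the pattern $\bowtie$ of $x(t)$ has the most colours. Unequal coordinates stay unequal nearby, so the pattern equals $\bowtie$ on an interval $J'\ni0$.

The functions (5) with $t\in J'$ and $c\bowtie d$ vanish at $(p,x(0))$. Choose a list of them whose differentials at that point form a basis for the span of all their differentials. Let $M$ be the corresponding manifold. By regularity, for each $q\in E$ there is $v\in P$ such that $(q,v)$ is tangent to $M$ at $(p,x(0))$. Therefore
$$y(t)=\partial_\varepsilon\,\phi\big(t,\,p+\varepsilon q,\,x(0)+\varepsilon v\big)\big|_{\varepsilon=0}$$
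lies in $\Delta$ for rational $t\in J'$, and hence for all $t\in J'$. It solves (2) with $f+p$ in place of $f$ and $q$ in place of $p$. By Proposition 4, $\bowtie$ is balanced.

If $\beta\in B(c,d)$ is colour-preserving, then $\beta^*U_d=U_c$ on $\Delta$. So every admissible map sends the balanced space $\Delta$ into itself, and $x$ stays in $\Delta$ as long as it exists. Since $x(0)$ has pattern $\bowtie$, the colouring in the statement is $\bowtie$. ∎

### The other rigidity conjectures

**Corollary 6.** Let $x$ be a hyperbolic periodic solution of period $T$, and let $T^p$ be the period of $x^p$.

(a) Suppose that $x^p_c(t)=x^p_d(t+\theta T^p)$ for all $t$ in an interval $J$ and all small admissible $p$. Then some $\beta\in B(c,d)$ satisfies
$$U_cx(t)=\beta^*U_dx(t+\theta T)\qquad\text{for all }t\in\mathbb R.$$

(b) If the network is strongly connected, there are arbitrarily small admissible $p$ for which no node of $x^p$ is constant on any interval.

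Part (a) gives the rigid phase and rigid input properties and, with $\theta=0$, global rigid synchrony. Part (b) is full oscillation.

*Proof.* We use the doubling trick of [2]. The admissible maps of two disjoint copies of the network are exactly the maps $(p,p)$ with $p$ admissible. Apply Theorem 5 to the doubled network and its solutions $(x^p(t),x^p(t+\sigma))$. This gives a sequence of perturbations $p\to0$, each with the following property for all $c,d$ and all $\sigma\in\mathbb R$:

$(*)$ If $x^p_c(t)=x^p_d(t+\sigma)$ on an interval, then some $\beta\in B(c,d)$ satisfies $U_cx^p(t)=\beta^*U_dx^p(t+\sigma)$ for all $t$.

For (a), take $\sigma=\theta T^p$. Pass to a subsequence on which $\beta$ is constant, and let $p\to0$.

For (b), suppose $x^p_c$ is constant on an interval. Then $(*)$ applies with $d=c$ and every small $\sigma$. For each fixed $t$, the continuous function $\sigma\mapsto U_cx^p(t+\sigma)$ therefore takes finitely many values near $\sigma=0$. So $U_cx^p$ is locally constant, hence constant, and every input node of $c$ is constant. By strong connectivity all nodes are constant. This is impossible for a periodic orbit. ∎
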